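\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{itemsep=2pt,topsep=4pt}

\title{Minimum Cuts at Fixed Bond Dimension:\\
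Entropy Laws and an Entanglement Transition\\ for Random Tensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random tensor networks are a standard model of holographic entanglement.
Their central prediction is that a boundary region has entropy $s\log D$,
where $D$ is the bond dimension and $s$ is the size of a minimum cut.
For independent tensors, existing proofs need $D$ to grow with the network.
We prove the law with $D$ fixed and the network arbitrarily large.
For independent complex Gaussian tensors on a domain of $\Z^d$, $d\ge2$,
or of a regular hyperbolic tiling, and for every set of boundary legs,
\[
 s\,(\log D-C\log k)\ \le\ H_k\ \le\ s\log D
\]
with probability at least $1-e^{-s}$. Here $H_k$ is the R\'enyi entropy of
integer order $k\ge2$, and $C$ depends only on the lattice. The bound for
$k=2$ also holds for the von Neumann entropy. The min-entropy obeys the
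bound with $\log\log D$ in place of $\log k$. The theorem covers every
bounded-degree network whose minimal cuts grow at most exponentially in
number with their size.

The proof uses two devices with analogues in the norm theory of Xu, Fu, Qiao, and
Tao: conditional flattening, and evaluation of a positive defect sum at an
auxiliary dimension. Tensors are opened one at a time, in an order chosen
by an Ising model at the auxiliary dimension. Only the opened tensors are
averaged, so no estimate depends on the volume.

As an application, we establish both phases of the entanglement transition
predicted by Vasseur, Potter, You, and Ludwig. On the square lattice with
one fixed, sufficiently large $D$, weakly entangled links give an area law
and strongly entangled links give a volume law, uniformly in the system
size.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A random tensor network turns a graph into a quantum state. One places an
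independent random tensor at each vertex, contracts along the edges, and
reads the result on the open legs. The entropy of a set of legs is expected
to be $\log D$ times the number of edges in a smallest cut around it. This
discrete form of the Ryu--Takayanagi formula \cite{RT} is the reason the
model is used in holography \cite{HNQTWY}. It is also the starting point
for the theory of entanglement transitions in tensor networks \cite{VPYL}.
In both subjects it is natural to keep the dimension $D$ of one edge fixed
and let the network grow. The theorems available for independent tensors
take the limits in the opposite order.

Two examples show why the order matters. First take a chain of $T$ tensors,
so that the contraction is a product of $T$ Gaussian $D\times D$ matrices.
The minimum cut is one edge, and for fixed $T$ the entropy is
$\log D-O(1)$. For fixed $D$ it tends to zero as $T\to\infty$, because the
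top Lyapunov exponent is simple \cite{Forrester}. So the size of a minimum
cut cannot decide the answer alone. The chain has $T+1$ minimum cuts, and
their number matters too.

Next take an $L\times L$ square with legs along its boundary. Let $Z$ be the
squared norm of the contraction, scaled to have mean one. Wick's rule gives
\begin{equation}\label{eq:volume-factor}
 \E Z^2=\sum_{W}D^{-|\partial W|}\ \ge\ (1+D^{-4})^{L^2/2},
\end{equation}
where $W$ ranges over sets of tensors and $\partial W$ is the edge boundary.
The inequality keeps only the subsets of one checkerboard class. The usual
proof of the minimum-cut law first replaces $Z$ by its mean, and at fixed
$D$ the second moment no longer justifies this step. The large factor in
\eqref{eq:volume-factor} comes from local fluctuations throughout the bulk.
It ought to cancel from the normalized state, but separate moment bounds for
the numerator and the denominator do not see the cancellation.

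The large-dimension regime is well understood. Hayden, Nezami, Qi, Thomas,
Walter, and Yang \cite{HNQTWY} proved the minimum-cut law when $D$ is large
in terms of the number of tensors. Later work describes the limiting
spectrum of a fixed network \cite{Hastings,CLPWW,FLN}. Xu, Fu, Qiao, and Tao
\cite{XFQT} control all R\'enyi entropies of a fixed network up to an
additive constant that depends on the network, and they identify the
limiting largest eigenvalue.

At fixed $D$, Vasseur, Potter, You, and Ludwig \cite{VPYL} used a
nonrigorous replica limit to predict an area-law phase and a minimum-cut
phase. The prediction has been studied numerically \cite{LC} and on trees
\cite{LWV,NRSR}. The closest rigorous result is due to McGinley, Ho, and
Malz \cite{MHM}. They prove extensive entanglement in planar networks at
fixed bond dimension, when the tensors are measurement outcomes drawn by the
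Born rule. Their ensemble is the product law tilted by $Z$, and this tilt
cancels the random denominator. Independent tensors correspond to a
different replica limit \cite{FKNV}, in which the denominator remains. To
our knowledge, the basic question for that model has stayed open:
\emph{does the minimum-cut law hold at one fixed bond dimension, for
networks of unbounded size?}

We show that it does. The correction to $s\log D$ is at most proportional
to the size $s$ of the cut and does not involve the number of tensors.

\subsection{A uniform rule for the entropy}

\begin{definition}[Gaussian network]\label{def:network}
A \emph{network} $G$ is a finite loopless multigraph on a set $V$ of tensor
vertices and two terminals $\ta,\tb$. Every edge has an end in $V$, and every
tensor vertex is connected to a terminal. The edges at $\ta$ and at $\tb$
are the \emph{legs}; they form the sets $A$ and $B$.

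Each edge $e$ carries a \emph{link}, a unit vector
$\varphi_e\in\C^D\otimes\C^D$ with one factor at each end. Let $\cH_v$ be the
tensor product of the factors at $v$. For $v\in V$, let $g_v\in\cH_v$ be
independent standard complex Gaussian vectors, and put
\[
 \Psi=\Bigl(\bigotimes_{v\in V}\langle g_v|\Bigr)\bigotimes_e\varphi_e
 \ \in\ \cH_\ta\otimes\cH_\tb,
 \qquad
 \rho=\frac{\tr_{\cH_\tb}|\Psi\rangle\langle\Psi|}{\norm\Psi^2}.
\]
The network is \emph{flat} if every link is maximally entangled.
\end{definition}

A flat network is the ordinary contraction of Gaussian tensors. Replacing
each $g_v$ by a uniformly random unit vector does not change the law of
$\rho$. We write $H_\alpha(\rho)=(1-\alpha)^{-1}\log\tr\rho^\alpha$, with the
usual limits at $\alpha=0,1,\infty$. It is nonincreasing in $\alpha$.

\begin{definition}[Minimal cuts and cut growth]\label{def:growth}
Let $\cC_G$ be the family of inclusion-minimal edge sets separating $\ta$
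from $\tb$, and let $s$ be their minimum size. For $u\in V$, let $\cC_u$ be
the family of inclusion-minimal edge sets separating $u$ from both
terminals. The network has \emph{cut growth} $\Lambda\ge2$ if every tensor
vertex has degree at most $\Lambda$, and each of the families $\cC_G$ and
$\cC_u$ has at most $\Lambda^n$ members of size $n$, for every $n$.
\end{definition}

This is the counting condition in Peierls' argument. It fails for a long
chain, as it must.

\begin{theorem}[Minimum-cut law at fixed bond dimension]\label{thm:main}
There is an absolute constant $C$ with the following property. Consider a
flat network with cut growth $\Lambda$, minimum cut $s\ge1$, and bond
dimension $D\ge3$. For each integer $k\ge2$, with probability at least
$1-e^{-s}$,
\begin{equation}\label{eq:main-finite}
 s\,(\log D-C\log\Lambda\,\log k)\le H_\alpha(\rho)\le s\log D
 \qquad(0\le\alpha\le k).
\end{equation}
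Also, with probability at least $1-e^{-s}$,
\begin{equation}\label{eq:main-infinite}
 s\,(\log D-C\log\Lambda\,\log\log D)\le H_\alpha(\rho)\le s\log D
 \qquad(0\le\alpha\le\infty).
\end{equation}
The same bounds hold for $\E H_\alpha(\rho)$.
\end{theorem}

No relation between $D$ and $|V|$ is assumed. One may fix $D$, let the
network grow, and only then let $D$ grow; the entropy per cut edge is still
$(1-o(1))\log D$ at every R\'enyi order.

A correction linear in $s$ is necessary. The network made of $s$ parallel
square Gaussian matrices has cut growth two. Its entropy $H_2$ is a sum of
$s$ independent terms. Each term is at most $\log D$, and by the
Marchenko--Pastur law it equals $\log D-\log2+o(1)$ in probability as
$D\to\infty$. Thus the order of the error in \eqref{eq:main-finite} is
optimal for fixed $k$ and $\Lambda$. We do not know whether the factor
$\log\log D$ in \eqref{eq:main-infinite} is needed.

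\subsection{Application: Euclidean and hyperbolic lattices}

A \emph{domain} in an infinite lattice is a finite vertex set $V$ whose
complement is connected. Place tensors on $V$, and treat each edge leaving
$V$ as a leg. Any subset of these legs may be chosen as $A$.

\begin{corollary}[Lattice domains]\label{cor:lattice}
Fix $\Z^d$ with $d\ge2$, or the graph of a regular tiling of the hyperbolic
plane. The bounds \eqref{eq:main-finite} and \eqref{eq:main-infinite} hold
for every domain and every set $A$ of legs, with a value of $\Lambda$ that
depends only on the lattice.
\end{corollary}

The set $A$ need not be connected, and the minimum cut need not be unique.
This matters on $\Z^d$, where there can be exponentially many minimum cuts.

\subsection{Application: both phases of the entanglement transition}

The effective bond dimension can be varied continuously by changing the
links \cite{VPYL}. Take the $L\times L$ square in $\Z^2$ with its $4L$ legs.
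The legs carry maximally entangled links. Every internal edge carries a link
with reduced state $\tau$ on $\C^D$. Let $A$ be an arc of $\ell$ consecutive
legs, where $1\le\ell\le2L$.

\begin{theorem}[Area-law and volume-law phases]\label{thm:transition}
There is an absolute constant $h_0$ such that the following hold for all
$D\ge2$, $L$, and $\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\norm\tau_{\rm op}\ge1-10^{-20}$, then $\E H_1(\rho)\le20\log D$.
\item If $H_2(\tau)\ge h_0$, then
$H_1(\rho)\ge H_2(\rho)\ge\ell H_2(\tau)/4$ with probability at least
$1-e^{-\ell/2}$.
\end{enumerate}
\end{theorem}

For example, fix $D\ge2e^{h_0}$ and put
$\tau_t=(1-t)|0\rangle\langle0|+tI/D$. For $t\le10^{-20}$ the mean entropy
stays bounded as the arc grows. For $t\ge1-e^{-h_0}/2$ it grows linearly.
Both intervals are independent of $L$, so the family passes from one phase
to the other at fixed $D$. The constants have not been optimized, and the
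theorem does not assert that there is only one transition point.

\subsection{Proof ideas: local flattenings, an auxiliary dimension, and cancellation}

We share the separator viewpoint of the norm theory of \cite{XFQT}. There, conditioning on
the randomness away from a separator reduces a structured chaos to a
coefficient flattening. Configurations are graded by their excess over the
minimum cut, and each unit of excess pays for the additional choices it
allows. The resulting positive sum is controlled by evaluating it at an
auxiliary dimension. The graph is fixed in that work, and its constants
depend on the number of vertices. We use analogous ingredients locally.

\paragraph{Opening one tensor in the numerator and the denominator.}
To \emph{open} a vertex is to remove its tensor and regard its edges as new
legs. These can be put on the row side or on the column side. The
noncommutative Khintchine inequality bounds a Schatten norm by those of the
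two resulting flattenings. Iterating it over all the random variables is a
known method for matrix chaoses \cite{HP,BLNH}, but here it would cost a
constant for every tensor. We apply it instead to the \emph{ratio} of a
Schatten norm to the Frobenius norm. A negative moment in the opened tensor
controls the denominator, in the manner of the a priori bound of Aizenman
and Molchanov \cite{AM}. The ratio is always at most one, so we may stop at
any time, and unopened tensors cost nothing.

\paragraph{Letting an auxiliary dimension choose the next tensor.}
Each opening costs a constant factor and splits the estimate into two
branches. An edge with one opened end on each side gains a power of $D$.
We need to find enough of these edges with few openings. For this we use the
Ising model of \cite{HNQTWY}, evaluated at an auxiliary dimension $N$ that is
a small power of $D$. We open a vertex on the boundary of its majority
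configuration. As in the halving algorithm of learning theory
\cite{Littlestone}, both branches then lose a fixed fraction of their Ising
weight. A large power of this fraction absorbs the cost of the opening.
Taking the same power converts $N$ back into $D$, which preserves the leading
coefficient in \eqref{eq:main-finite}.

\paragraph{Cancelling disconnected terms for weak links.}
For the area law we antisymmetrize two copies of the state and expand each
link around a product vector. A term survives only if its nonproduct edges
join the two boundary regions, much as in disagreement percolation
\cite{BM}. We resum everything outside the joining clusters and apply the
same negative-moment bound inside them. Resumming the bulk away from a
contour is also central in \cite{MHM}.

\subsection{Dependencies and reading guide}

Section~\ref{sec:models} proves the one-vertex estimates.
Section~\ref{sec:auxiliary} proves the auxiliary-dimension comparison and
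Theorem~\ref{thm:main}. Sections~\ref{sec:lattice} and~\ref{sec:transition}
give the two applications. Appendix~\ref{app:guide} states the external
inputs. Appendices~\ref{app:count} and~\ref{app:area} contain the lattice
count and the weak-link expansion.

\section{Models and reductions}\label{sec:models}

Fix an integer $k\ge2$. We write $\norm\cdot_p$ for the unnormalized Schatten
norm, and $\E_v$ or $\E_S$ for expectation over only the tensors at $v$ or in
$S$. Let $\tau_e$ be the reduced state of the link $\varphi_e$. Viewed as a
matrix, the link satisfies
\begin{equation}\label{eq:link-norm}
 \norm{\varphi_e}_{2k}=\exp\Bigl(-\frac{k-1}{2k}H_k(\tau_e)\Bigr).
\end{equation}

\begin{definition}[Pinnings and flattenings]\label{def:pinning}
For $S\subseteq V$, the \emph{opened state} and its squared norm are
\[
 \Psi_S=\Bigl(\bigotimes_{v\in V\setminus S}\langle g_v|\Bigr)
        \bigotimes_e\varphi_e,
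 \qquad Z_S=\norm{\Psi_S}^2,\qquad Z=Z_\varnothing .
\]
A \emph{pinning} is a pair $\omega=(I,O)$ of disjoint subsets of $V$. The
terminals and the vertices of $S=I\cup O$ are called \emph{pinned}. Let
$M_\omega$ be $\Psi_S$ written as a matrix, with rows indexed by the spaces
at $I\cup\{\ta\}$ and columns by those at $O\cup\{\tb\}$. Put
\[
 R_\omega=\frac{\norm{M_\omega}_{2k}}{\norm{M_\omega}_2}.
\]
For an unpinned $v$, the two \emph{extensions} of $\omega$ at $v$ are
$\omega^\ta=(I\cup\{v\},O)$ and $\omega^\tb=(I,O\cup\{v\})$.
\end{definition}

Since $\E Z_S=1$, the polynomial $Z_S$ is not identically zero. It is
therefore positive almost surely, and $R_\omega$ is well defined. For the
empty pinning,
\begin{equation}\label{eq:ratio-entropy}
 R_\varnothing=(\tr\rho^k)^{1/(2k)},\qquad
 H_k(\rho)=-\frac{2k}{k-1}\log R_\varnothing,\qquad
 H_\infty(\rho)\ge-2\log R_\varnothing .
\end{equation}

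\begin{lemma}[Deterministic bounds]\label{lem:deterministic}
We have $\rank\rho\le D^s$. If $\gamma$ is any set of edges joining
$I\cup\{\ta\}$ to $O\cup\{\tb\}$, then
$R_\omega\le\prod_{e\in\gamma}\norm{\varphi_e}_{2k}$.
\end{lemma}
\begin{proof}
Expanding the links of a minimum cut in their Schmidt bases writes $\Psi$ as
a sum of at most $D^s$ product vectors. For the second claim, neither end of
an edge of $\gamma$ is contracted. Hence
$M_\omega=M'\otimes\bigotimes_{e\in\gamma}\varphi_e$ for some matrix $M'$.
Schatten norms are multiplicative, $\norm{\varphi_e}_2=1$, and
$\norm{M'}_{2k}\le\norm{M'}_2$.
\end{proof}

The next lemma replaces concentration of $Z$. It compares two norms that
contain the same bulk fluctuations.

\begin{lemma}[Local negative moments]\label{lem:negative}
For $v\in V\setminus S$ and $0<\theta<1$,
\[
 \E_v Z_S^{-\theta}\le\Gamma(1-\theta)\,Z_{S\cup\{v\}}^{-\theta}.
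\]
Consequently $\E_S Z^{-1/2}\le\pi^{|S|/2}Z_S^{-1/2}$ for every $S\subseteq V$.
\end{lemma}
\begin{proof}
With the other tensors fixed, $Z_S$ is a positive semidefinite Hermitian form
in $g_v$ of trace $Z_{S\cup\{v\}}$. Diagonalizing it shows that
$Z_S/Z_{S\cup\{v\}}$ is a convex combination of exponential variables $X_i$
of mean one. The function $x^{-\theta}$ is convex, and
$\E X_i^{-\theta}=\Gamma(1-\theta)$. This proves the first claim. For the
second, take $\theta=1/2$ and integrate the vertices of $S$ one at a time.
\end{proof}

\begin{lemma}[Opening one vertex]\label{lem:opening}
For every pinning $\omega$ and every unpinned vertex $v$,
\[
 \E R_\omega\le3\sqrt k\,\bigl(\E R_{\omega^\ta}+\E R_{\omega^\tb}\bigr).
\]
\end{lemma}
\begin{proof}
Condition on all tensors except $g_v$, and write
$M_\omega=\sum_j\overline{g_v(j)}\,B_j$. Then $M_{\omega^\ta}$ is the vertical
stack of the matrices $B_j$, and $M_{\omega^\tb}$ is their horizontal stack.
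Both have squared Frobenius norm $Z_{S\cup\{v\}}$. Since $2k\ge4$, the
Khintchine inequality \eqref{eq:khintchine} gives
\[
 \bigl(\E_v\norm{M_\omega}_{2k}^4\bigr)^{1/4}
 \le\sqrt k\,\max\bigl\{\norm{M_{\omega^\ta}}_{2k},
                        \norm{M_{\omega^\tb}}_{2k}\bigr\}.
\]
Apply H\"older's inequality with exponents $4$ and $4/3$, and
Lemma~\ref{lem:negative} with $\theta=2/3$:
\[
 \E_vR_\omega
 \le\bigl(\E_v\norm{M_\omega}_{2k}^4\bigr)^{1/4}
    \bigl(\E_vZ_S^{-2/3}\bigr)^{3/4}
 \le\Gamma(1/3)^{3/4}\sqrt k\,\max\{R_{\omega^\ta},R_{\omega^\tb}\}.
\]
Use $\Gamma(1/3)<3$, bound the maximum by the sum, and average over the
remaining tensors.
\end{proof}

\section{Cut sums and the auxiliary-dimension bound}\label{sec:auxiliary}

\subsection{The comparison theorem}

For real $N\ge1$, define
\[
 P_G(N)=\sum_{\gamma\in\cC_G}N^{-|\gamma|}
       =N^{-s}\sum_{\delta\ge0}c_\delta N^{-\delta},
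 \qquad
 P_u(N)=\sum_{\gamma\in\cC_u}N^{-|\gamma|}.
\]
Here $c_\delta$ counts the minimal cuts whose size exceeds the minimum by
$\delta$. The following theorem bounds the normalized state by this positive
sum. It allows arbitrary links.

\begin{theorem}[Auxiliary-dimension comparison]\label{thm:auxiliary}
Let all tensor vertices have degree at most $\Delta$, and put
$\beta=25\log k$. Suppose that $N\ge1$ satisfies
\begin{equation}\label{eq:hypotheses}
 \norm{\varphi_e}_{2k}\le(4N)^{-\beta}\ \text{ for every edge }e,
 \qquad
 P_u(N)\le\frac1{7(\Delta+1)}\ \text{ for every }u\in V.
\end{equation}
Then $\E\,(\tr\rho^k)^{1/(2k)}\le P_G(N)^\beta$.
\end{theorem}

We assume \eqref{eq:hypotheses} until the end of
Section~\ref{sec:completion}.

\subsection{A potential on pinnings}

For a vertex set $W$, let $\partial W$ be the set of edges with exactly one
end in $W$. Symmetric differences satisfy
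$\partial(W\triangle K)=\partial W\triangle\partial K$.

\begin{definition}[Auxiliary potential]\label{def:potential}
Let $\omega=(I,O)$ and $S=I\cup O$. Give an edge with $j\in\{0,1,2\}$
unpinned ends the weight $2^j/(4N)$. Let $w_S(W)$ be the product of these
weights over $\partial W$. Call $W$ \emph{admissible} if it contains
$I\cup\{\ta\}$ and avoids $O\cup\{\tb\}$. Put
\[
 F(\omega)=\sum_{W\text{ admissible}}w_S(W),\qquad
 F_0(S)=\sum_{W\subseteq V\setminus S}w_S(W),\qquad
 \Phi(\omega)=\frac{F(\omega)}{F_0(S)}.
\]
\end{definition}

Every edge weight is at most $1/N$. Pinning a vertex halves the weight of
each edge at that vertex, and this rewards an opening next to a likely cut.
Dividing by $F_0$ removes the bulk factor seen in \eqref{eq:volume-factor}.

\begin{lemma}[Peierls bounds]\label{lem:peierls}
We have $\Phi(\varnothing)\le P_G(N)$. For every $v\in V\setminus S$,
\[
 F_0(S\cup\{v\})\ge\tfrac67F_0(S).
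\]
\end{lemma}
\begin{proof}
For $\gamma\in\cC_G$, let $K_\gamma$ be the set of vertices reachable from
$\ta$ after deleting $\gamma$. Then $\partial K_\gamma\subseteq\gamma$ also
separates the terminals, so $\partial K_\gamma=\gamma$. If $W$ is admissible
for the empty pinning, then $\partial W$ contains some $\gamma\in\cC_G$. The
set $W\triangle K_\gamma$ lies in $V$ and has boundary
$\partial W\setminus\gamma$. Hence
\[
 w_\varnothing(W)\le N^{-|\gamma|}\,w_\varnothing(W\triangle K_\gamma).
\]
For fixed $\gamma$ the map $W\mapsto W\triangle K_\gamma$ is injective.
Summing over $W$ and $\gamma$ proves the first claim.

For the second, let $\nu$ be the probability measure on sets $W\subseteq V$
proportional to $N^{-|\partial W|}$. If $u\in W$, then $\partial W$ contains
a member of $\cC_u$. The same flip, using the vertices reachable from $u$,
gives $\nu(u\in W)\le P_u(N)$.

Let $\nu_S$ be the probability measure on $W\subseteq V\setminus S$
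proportional to $w_S(W)$. Assign spin $-1$ to $W$ and spin $+1$ to all other
vertices. Both measures are then ferromagnetic Ising measures with plus spins
at the terminals. Passing from $\nu$ to $\nu_S$ increases couplings and fixes
further spins to $+1$. By the Griffiths inequality stated in
Appendix~\ref{app:guide},
\[
 \nu_S(u\in W)\le\nu(u\in W)\le\frac1{7(\Delta+1)}\qquad(u\in V).
\]
So, with $\nu_S$-probability at least $6/7$, the set $W$ contains neither $v$
nor any neighbor of $v$. Such a set has no boundary edge at $v$. It appears
in $F_0(S\cup\{v\})$ with unchanged weight.
\end{proof}

\subsection{The majority cut}

\begin{lemma}[Stopping or progress]\label{lem:majority}
For every pinning $\omega$, at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R_\omega\le\Phi(\omega)^\beta$ almost surely.
\item At some unpinned vertex, both extensions satisfy
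$\Phi(\omega^\ta),\Phi(\omega^\tb)\le\frac78\Phi(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be the probability measure on admissible sets proportional to
$w_S$. Define the majority set
\[
 W^*=\{v:\mu(v\in W)\ge1/2\}.
\]
It is admissible. Say that $W$ \emph{agrees} at a vertex if that vertex lies
in both or neither of $W$ and $W^*$. At each vertex this has
$\mu$-probability at least $1/2$.

Suppose first that every edge of $\partial W^*$ has two pinned ends. Each
such edge joins $I\cup\{\ta\}$ to $O\cup\{\tb\}$. It has weight $1/(4N)$ and
belongs to $\partial W$ for every admissible $W$. The map
$W\mapsto W\triangle W^*$ is a bijection from admissible sets onto subsets of
$V\setminus S$, and it removes exactly these edges from the boundary.
Therefore
\[
 \Phi(\omega)=(4N)^{-|\partial W^*|}.
\]
Lemma~\ref{lem:deterministic} with $\gamma=\partial W^*$ and the first
condition in \eqref{eq:hypotheses} give (a).

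Otherwise, choose an edge $e=uv$ of $\partial W^*$ with $v$ unpinned. One
extension at $v$ keeps the sets that disagree at $v$. They have
$\mu$-measure at most $1/2$, and pinning increases no weight. So this
extension has $F$-value at most $F(\omega)/2$.

The other extension keeps the sets that agree at $v$. If such a set also
agrees at $u$, then $e\in\partial W$, and pinning $v$ multiplies its weight
by at most $1/2$. Thus this extension has $F$-value at most
\[
 \Bigl(1-\tfrac12\,\mu(W\text{ agrees at }u)\Bigr)F(\omega)
 \le\tfrac34F(\omega).
\]
By Lemma~\ref{lem:peierls}, both potentials are at most
$\frac34\cdot\frac76\,\Phi(\omega)=\frac78\Phi(\omega)$. This is (b).
\end{proof}

The vertex in (b) depends only on the graph, $N$, and $\omega$. In
particular, its choice does not depend on the Gaussian tensors.

\subsection{Completion of the comparison}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:auxiliary}]
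We show that $\E R_\omega\le\Phi(\omega)^\beta$ for every pinning, by
induction on the number of unpinned vertices. In case (a) of
Lemma~\ref{lem:majority} there is nothing to prove. That case necessarily
holds when all vertices are pinned. In case (b), Lemma~\ref{lem:opening} and
the induction hypothesis give
\[
 \E R_\omega\le6\sqrt k\,(7/8)^\beta\,\Phi(\omega)^\beta .
\]
Since $25\log(8/7)>3.3$ and $k\ge2$, we have
$(8/7)^\beta\ge k^{3.3}\ge6\sqrt k$. This closes the induction. Finally take
the empty pinning, and use \eqref{eq:ratio-entropy} and
Lemma~\ref{lem:peierls}.
\end{proof}

\subsection{From the cut sum to entropy}

\begin{proposition}[Entropy bound for arbitrary links]\label{prop:entropy}
Suppose the network has cut growth $\Lambda$ and $s\ge1$, and
$H_k(\tau_e)\ge h\ge0$ for every edge. Then
\begin{equation}\label{eq:first-moment}
 \E R_\varnothing\le
 \exp\Bigl(-\frac{k-1}{2k}\,sh+225\,s\log\Lambda\,\log k\Bigr).
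\end{equation}
Consequently $H_k(\rho)\ge s(h-1000\log\Lambda\,\log k)$ with probability at
least $1-e^{-s}$, and also in expectation.
\end{proposition}
\begin{proof}
Put $q=\exp(-(k-1)h/(2k))$, and define $N$ by $(4N)^{-\beta}=q$. We claim that
\begin{equation}\label{eq:intermediate}
 \E R_\varnothing\le\bigl((88\Lambda^2)^\beta q\bigr)^s.
\end{equation}
If $N<22\Lambda^2$, the right side exceeds one, and the claim is trivial.

Suppose $N\ge22\Lambda^2$. Every member of $\cC_u$ is nonempty, so
\[
 P_u(N)\le\sum_{n\ge1}(\Lambda/N)^n\le\frac{2\Lambda}N
 \le\frac1{11\Lambda}\le\frac1{7(\Lambda+1)}.
\]
With \eqref{eq:link-norm}, this verifies \eqref{eq:hypotheses} for
$\Delta=\Lambda$. The defect layers of $P_G$ form a geometric series as well:
\[
 P_G(N)\le(\Lambda/N)^s\sum_{\delta\ge0}(\Lambda/N)^\delta\le(2\Lambda/N)^s.
\]
Theorem~\ref{thm:auxiliary} gives
$\E R_\varnothing\le((8\Lambda)^\beta q)^s$, which implies
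\eqref{eq:intermediate}. Since $88\Lambda^2\le\Lambda^9$, we obtain
\eqref{eq:first-moment}.

By Markov's inequality, with probability at least $1-e^{-s}$,
\begin{equation}\label{eq:log-ratio}
 -\log R_\varnothing\ge\frac{k-1}{2k}\,sh-225\,s\log\Lambda\,\log k-s.
\end{equation}
By Jensen's inequality, the same bound holds in expectation. Multiply by
$2k/(k-1)\le4$, and use \eqref{eq:ratio-entropy} and
$4\le100\log\Lambda\,\log k$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
The upper bounds follow from $\rank\rho\le D^s$. For a flat network we may
take $h=\log D$ at every order. Proposition~\ref{prop:entropy} and
monotonicity in $\alpha$ then prove \eqref{eq:main-finite}.

For \eqref{eq:main-infinite}, choose $k=\lceil\log D\rceil\ge2$. On the event
\eqref{eq:log-ratio}, the last inequality in \eqref{eq:ratio-entropy} gives
\[
 H_\infty(\rho)\ge s\log D-\frac{s\log D}k-450\,s\log\Lambda\,\log k-2s.
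\]
Here $(\log D)/k\le1$, and $\log k$ is at most an absolute multiple of
$\log\log D$ for $D\ge3$. The same calculation applies to the expectation.
\end{proof}

\section{Cut growth in lattice domains}\label{sec:lattice}

Two geometric properties give bounded cut growth. Short cycles keep a minimal
cut locally connected, and an isoperimetric bound limits where it can begin.
The first observation is due to Babson and Benjamini \cite{BB} and Tim\'ar
\cite{Timar}. We use the following version, which allows an arbitrary
division of the legs.

\begin{proposition}[Counting minimal cuts]\label{prop:count}
Let $\mathbb L$ be an infinite connected graph of maximum degree at most
$\Delta$. Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its cycles are generated modulo two by a family $\cF$ of cycles of
length at most $\Delta$, and each edge lies in at most $\Delta$ members of
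$\cF$.
\item Every finite vertex set $U$ satisfies $|U|\le\Delta^{|\partial U|}$.
\end{enumerate}
Then every domain in $\mathbb L$, with any division of its legs into $A$ and
$B$, has cut growth $4^{\Delta^2}$.
\end{proposition}

The proof is in Appendix~\ref{app:count}.

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
On $\Z^d$, take the unit squares for $\cF$. The lattice isoperimetric
inequality gives $|U|\le|\partial U|^2$ when $d\ge2$. On a regular hyperbolic
tiling, take the faces for $\cF$ and use the linear isoperimetric inequality.
In both cases Proposition~\ref{prop:count} applies with a fixed $\Delta$, and
Theorem~\ref{thm:main} gives the result for $s\ge1$. If $s=0$, then $\rho$ has
rank one and the bounds are trivial.
\end{proof}

\section{The entanglement transition on the square lattice}\label{sec:transition}

We use the square and the arc of Theorem~\ref{thm:transition}.

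\subsection{Strong links and the volume law}

\begin{proof}[Proof of Theorem~\ref{thm:transition}\textup{(ii)}]
The planar dual of the network is an $(L+1)\times(L+1)$ grid, whose $4L$
boundary edges are dual to the legs. Let $W$ contain $\ta$ but not $\tb$. The
edges dual to $\partial W$ have odd degree at exactly two vertices, namely
the two ends of the arc $A$. So they contain a path between those ends.

If the ends lie on the same side or on adjacent sides, their grid distance is
$\ell$. If they lie on opposite sides, it is at least $L\ge\ell/2$. Thus
$s\ge\ell/2$.

By Proposition~\ref{prop:count}, the network has an absolute cut growth
$\Lambda$. Every link has second R\'enyi entropy at least $H_2(\tau)$, because
the legs have entropy $\log D$. Set $h_0=2000\log\Lambda\,\log2$.
Proposition~\ref{prop:entropy} with $k=2$ gives $H_2(\rho)\ge sH_2(\tau)/2$
with probability at least $1-e^{-s}$.
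\end{proof}

\subsection{Weak links and the area law}

To bound the von Neumann entropy we control the whole tail of the spectrum.
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho$, and put
\[
 t_r=\sum_{i>D^{4r+4}}\lambda_i\qquad(r=0,1,2,\ldots).
\]

\begin{proposition}[Schmidt tails]\label{prop:tails}
If $\norm\tau_{\rm op}\ge1-10^{-20}$, then $\E t_r\le4^{-r}$ for every
$r\ge0$.
\end{proposition}

The proof is in Appendix~\ref{app:area}. It fixes the indices of at most
$4r+4$ legs near the ends of the arc, and shows that the remaining state is
almost a product.

\begin{proof}[Proof of Theorem~\ref{thm:transition}\textup{(i)}]
Nonnegativity of relative entropy with respect to the distribution
$6/(\pi^2i^2)$ gives
\[
 H_1(\rho)\le\log\frac{\pi^2}6+2\sum_i\lambda_i\log i.
\]
For every $i\ge1$ we have
$\log i\le4\log D\,\bigl(1+\#\{r\ge0:i>D^{4r+4}\}\bigr)$. Therefore
\[
 \E H_1(\rho)\le\tfrac12+8\log D\,\Bigl(1+\sum_{r\ge0}4^{-r}\Bigr)
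 \le20\log D.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:discussion}

The exponential factor in \eqref{eq:volume-factor} is an obstacle only when
the state and its norm are estimated separately. Both phases above are
obtained by opening a set of tensors and comparing with the norm of the
opened state. In the minimum-cut phase, an Ising model at an auxiliary
dimension decides which tensors to open. That model serves only as a
deterministic potential, so no replica limit is taken.

Several questions remain. The factor $\log\log D$ for the min-entropy comes
from the constant $\sqrt k$ in Lemma~\ref{lem:opening}. For a fixed flat
network it is absent \cite{XFQT}, which suggests that it can be removed here
too. Our lower bounds are informative only above a large constant $D$, so they
do not decide the phase of a flat network with $D=2$. The uniqueness of the
transition point and the behavior at that point also remain open.

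\appendix

\section{Proof guide and external inputs}\label{app:guide}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:models}
and~\ref{sec:auxiliary}. Corollary~\ref{cor:lattice} and
Theorem~\ref{thm:transition}(ii) also use Appendix~\ref{app:count}.
Theorem~\ref{thm:transition}(i) uses only Lemma~\ref{lem:negative} and
Appendix~\ref{app:area}. The method shares its separator viewpoint with \cite{XFQT}, but no theorem
from that paper is needed. Apart from textbook facts, two published
inequalities are used.

\paragraph{The noncommutative Khintchine inequality.}
For independent standard real Gaussians $\xi_j$, complex matrices $B_j$ of a
common size, and an integer $k\ge1$, Buchholz \cite{Buchholz} proves
\[
 \E\Bigl\|\sum_j\xi_jB_j\Bigr\|_{2k}^{2k}
 \le(2k-1)!!\,\max\Bigl\{\tr\Bigl(\sum_jB_j^*B_j\Bigr)^{k},\
                          \tr\Bigl(\sum_jB_jB_j^*\Bigr)^{k}\Bigr\}.
\]
A standard complex Gaussian is $(\xi+i\xi')/\sqrt2$. Replacing $B_j$ by the
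pair $B_j/\sqrt2$, $iB_j/\sqrt2$ changes neither sum on the right. Also
$(2k-1)!!\le k^k$. Hence, for independent standard complex Gaussians $z_j$,
\begin{equation}\label{eq:khintchine}
 \Bigl(\E\Bigl\|\sum_jz_jB_j\Bigr\|_{2k}^{2k}\Bigr)^{1/(2k)}
 \le\sqrt k\,\max\Bigl\{
   \Bigl\|\Bigl(\sum_jB_j^*B_j\Bigr)^{1/2}\Bigr\|_{2k},\
   \Bigl\|\Bigl(\sum_jB_jB_j^*\Bigr)^{1/2}\Bigr\|_{2k}\Bigr\}.
\end{equation}

\paragraph{The Griffiths inequality.}
Consider a measure on finitely many spins $\sigma_v=\pm1$ proportional to
$\exp(\sum J_{uv}\sigma_u\sigma_v+\sum h_v\sigma_v)$, with all
$J_{uv},h_v\ge0$. The mean of each spin is nondecreasing in every $J_{uv}$ and
every $h_v$ \cite{Griffiths,KS}. Fixing a spin to $+1$ is the limit
$h_v\to\infty$. An edge weight $w\le1$ in Definition~\ref{def:potential}
corresponds to the coupling $-\frac12\log w$.

\section{Complete count of minimal cuts}\label{app:count}

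We prove Proposition~\ref{prop:count}. Identify the network edges with the
edges of $\mathbb L$ that have an end in $V$. All boundaries in this appendix
are taken in $\mathbb L$.

\paragraph{A parity criterion.}
Suppose a set $\eta$ of network edges meets every member of $\cF$ in an even
number of edges. Then it meets every cycle evenly, so it is the boundary of a
vertex set in $\mathbb L$. The complement of $V$ is connected by edges outside
$\eta$, and therefore lies on one side. Hence $\eta=\partial U$ for a unique
$U\subseteq V$.

Call two edges \emph{linked} if they lie in a common member of $\cF$. Each
edge is linked to at most $\Delta^2$ others. Split an edge set into its
components under this relation. A member of $\cF$ meets at most one component.

\paragraph{An exploration bound.}
Fix a set of $m$ root edges. At most $2^{m+\Delta^2n}$ sets of $n$ edges have
a root in every component. Indeed, test each root for membership, and then
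test, in a fixed order, each untested edge linked to an edge already found.
This finds the whole set in at most $m+\Delta^2n$ tests. The sequence of
answers determines the set.

\paragraph{Cuts between the terminals.}
The network boundary of $\{\ta\}\cup U$, for $U\subseteq V$, is
$\partial U\triangle A$. Every such set separates the terminals, and every
$\gamma\in\cC_G$ has this form, as in the proof of Lemma~\ref{lem:peierls}.
Call a member of $\cF$ \emph{twisted} if it meets $A$ in an odd number of
edges. A member meets $\gamma=\partial U\triangle A$ oddly exactly when it is
twisted.

If some $\gamma\in\cC_G$ has size $n$, there are therefore at most $\Delta n$
twisted members. Together they have at most $\Delta^2n$ edges, which we take
as roots. Suppose a component $\gamma_1$ of $\gamma$ contained no root. It
would meet every member of $\cF$ evenly, so $\gamma_1=\partial U_1$ with
$U_1\subseteq V$. Then
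$\gamma\setminus\gamma_1=\partial(U\triangle U_1)\triangle A$ would still
separate the terminals, contradicting minimality. The exploration bound now
gives at most $4^{\Delta^2n}$ cuts of size $n$.

\paragraph{Cuts around one vertex.}
Let $\gamma\in\cC_u$ have size $n$. Then $\gamma=\partial U$ with
$u\in U\subseteq V$. Each component of $\gamma$ meets every member of $\cF$
evenly, so it is $\partial U_i$ for some $U_i\subseteq V$. The symmetric
difference of the $U_i$ is $U$. Hence some $U_i$ contains $u$, and its boundary
separates $u$ from the terminals. By minimality, $\gamma$ has one component.

Fix a simple path from $u$ to the complement of $V$. It leaves $U$ within its
first $|U|\le\Delta^n$ edges. Choose the edge where it first does so as the
single root. This edge is known to belong to $\gamma$, so it need not be
tested. The number of cuts is at most
$\Delta^n2^{\Delta^2n}\le4^{\Delta^2n}$. The degree condition in
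Definition~\ref{def:growth} is immediate. \qed

\section{Two-copy cancellation and Schmidt tails}\label{app:area}

We prove Proposition~\ref{prop:tails}. In Schmidt bases, each internal link
has the form
\[
 \varphi=\varphi^0+\eps\varphi^\perp,\qquad
 \varphi^0=\sqrt{1-\eps^2}\;e_0\otimes e_0,\qquad \eps\le10^{-10},
\]
where $\varphi^\perp$ is a unit vector in $e_0^\perp\otimes e_0^\perp$.
Projecting either end of $\varphi$ onto $e_0$ gives $\varphi^0$. For two copies
of the link, write
\begin{equation}\label{eq:link-expansion}
 \varphi\otimes\varphi=\varphi^0\otimes\varphi^0+\chi,\qquad
 \norm\chi^2=1-(1-\eps^2)^2\le2\eps^2 .
\end{equation}
Both terms are invariant under exchanging the copies.

\subsection{Fixing the legs near the ends of the arc}

Let $A_r$ consist of the legs of $A$ whose vertex is within grid distance $r$
of a vertex carrying a leg of $B$. Two legs whose vertices are at distance at
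most $r$ have cyclic distance at most $2r+2$ along the boundary. For legs on
the same or adjacent sides the cyclic distance is at most $r+1$. For opposite
sides, use $r\ge L-1$. Since $A$ is an arc, it follows that
\begin{equation}\label{eq:collar}
 |A_r|\le4r+4.
\end{equation}

Fix $r$, and write $\Psi=\sum_m|m\rangle\otimes\Psi^m$, where $m$ runs over the
standard product basis of the legs in $A_r$. Define $\Psi_S^m$ in the same
way, so that $\sum_m\norm{\Psi_S^m}^2=Z_S$. Let $\Sigma$ exchange the two
copies of the legs in $A\setminus A_r$. If $\Psi^m\ne0$ and $\rho_m$ is its
normalized reduced state on those legs, then
\[
 \norm{(1-\Sigma)\Psi^m\otimes\Psi^m}^2
 =2\norm{\Psi^m}^4(1-\tr\rho_m^2).
\]
The squared distance from $\Psi^m$ to the nearest product vector is
$\norm{\Psi^m}^2(1-\norm{\rho_m}_{\rm op})$, and
\[
 1-\norm{\rho_m}_{\rm op}\le1-\tr\rho_m^2\le(1-\tr\rho_m^2)^{1/2}.
\]
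Replace every $\Psi^m$ by its nearest product vector. By \eqref{eq:collar},
the result has Schmidt rank at most $D^{4r+4}$ between $A$ and $B$. The
Eckart--Young theorem gives
\begin{equation}\label{eq:tail-antisym}
 t_r\le\frac1{\sqrt2\,Z}\sum_m\norm{(1-\Sigma)\Psi^m\otimes\Psi^m}.
\end{equation}

\subsection{Only bridges survive}

Apply \eqref{eq:link-expansion} to every internal edge. This gives
$\Psi^m\otimes\Psi^m=\sum_JT_J^m$, where $J$ is the set of edges carrying
$\chi$. A \emph{bridge} is a connected set of internal edges that touches both
a vertex with a leg in $A\setminus A_r$ and a vertex with a leg in $B$. No
single vertex has legs of both kinds.

Edges outside $J$ carry product vectors. So $T_J^m$ is a tensor product over
the components of the graph $(V,J)$, and each factor is invariant under
exchanging its two copies. Suppose no component is a bridge. Then $\Sigma$
acts on each factor either as this full exchange or as the identity.
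Consequently $(1-\Sigma)T_J^m=0$.

For the other terms we use inclusion--exclusion:
\[
 \mathbf 1\{\text{some component of $J$ is a bridge}\}
 =\sum_{\cK}(-1)^{|\cK|-1}\,
   \mathbf 1\{\text{every $K\in\cK$ is a component of $J$}\}.
\]
Here $\cK$ ranges over nonempty families of vertex-disjoint bridges. Let
$T_\cK^m$ be the sum of $T_J^m$ over the sets $J$ selected by the last
indicator, and put $X_\cK=\sum_m\norm{T_\cK^m}$. Since
$\norm{1-\Sigma}_{\rm op}\le2$, inequality \eqref{eq:tail-antisym} yields
\begin{equation}\label{eq:tail-bridges}
 t_r\le\sqrt2\sum_\cK X_\cK/Z .
\end{equation}

\subsection{Resumming outside the bridges}

Fix $\cK$. Let $S$ be its vertex set and $n$ its total number of edges, so
that $|S|\le2n$. In $T_\cK^m$, the edges of $\cK$ carry $\chi$, and the other
internal edges touching $S$ carry $\varphi^0\otimes\varphi^0$. On all remaining
edges the expansion sums back to $\varphi\otimes\varphi$. Hence
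\[
 T_\cK^m=\Bigl(\bigotimes_{v\in S}\langle g_v|^{\otimes2}\Bigr)\zeta^m,
\]
where $\zeta^m$ is obtained from $\Psi_S^m\otimes\Psi_S^m$ in two steps. First,
for each edge of $\cK$, replace the tensor factor $\varphi\otimes\varphi$ by
$\chi$. Second, for each other internal edge touching $S$, project an end in
$S$ onto $e_0$ in both copies. Thus $\zeta^m$ does not depend on the tensors in
$S$, and
\[
 \norm{\zeta^m}\le(\sqrt2\,\eps)^n\norm{\Psi_S^m}^2 .
\]

The operator $\E(|g_v\rangle\langle g_v|)^{\otimes2}$ is the identity plus the
swap, so it has norm at most two. It follows that
$\E_S\norm{T_\cK^m}^2\le2^{|S|}\norm{\zeta^m}^2$. Taking square roots and
summing over $m$ gives
\[
 \E_SX_\cK\le2^{|S|/2}(\sqrt2\,\eps)^nZ_S .
\]
Apply H\"older's inequality with exponents $3$ and $3/2$, and then
Lemma~\ref{lem:negative}:
\begin{equation}\label{eq:bridge-weight}
 \E_S(X_\cK/Z)^{1/3}
 \le(\E_SX_\cK)^{1/3}\bigl(\E_SZ^{-1/2}\bigr)^{2/3}
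 \le\bigl((\sqrt2\,\pi)^{|S|}(\sqrt2\,\eps)^n\bigr)^{1/3}
 \le(28\eps)^{n/3}.
\end{equation}
The factor $Z_S$, which contains all the other tensors, has cancelled.

\subsection{Summing the bridge weights}

A bridge with $n$ edges has $n\ge r+1$, and it touches a vertex with a leg in
$A_n$. By \eqref{eq:collar} there are at most $4n+4\le8^n$ choices of that
vertex. A closed walk of length $2n$ from it covers the bridge, so there are at
most $16^n$ bridges for each choice. Since $128(28\eps)^{1/3}\le1/4$,
\[
 \kappa:=\sum_{K\text{ bridge}}(28\eps)^{|K|/3}
 \le\sum_{n>r}4^{-n}=\tfrac13\,4^{-r}.
\]
Finally, $t_r\le t_r^{1/3}$, and the cube root is subadditive. Combining
\eqref{eq:tail-bridges} with \eqref{eq:bridge-weight}, and dropping the
disjointness condition on $\cK$, gives
\[
 \E t_r\le2^{1/6}\sum_\cK\prod_{K\in\cK}(28\eps)^{|K|/3}
 \le2^{1/6}(e^\kappa-1)\le4^{-r}.
\]
This proves Proposition~\ref{prop:tails}. \qed

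\end{document}
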